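\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage{ascmac}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\dc}{\mathop{}\!\mathrm{d}^{c}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

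\title{A short proof of the classification of three-dimensional proper trans-Sasakian $\eta$-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsuno's classification of simply connected three-dimensional proper trans-Sasakian $\eta$-Einstein manifolds with complete characteristic vector field $\xi$.
The metric is read off from one global CR function $W$ with $\xi W=1$.
If $\Ric(\xi,\xi)\leq0$, this function is explicit.
If $\Ric(\xi,\xi)>0$, we obtain it from the least positive solution of a Poisson equation.
Neither Aronszajn's unique continuation theorem nor the theory of isometry groups is needed, and noncompactness becomes a conclusion instead of a hypothesis.
\end{abstract}

\noindent\textbf{Keywords.}
Trans-Sasakian manifold; $\eta$-Einstein metric; CR function; Riccati equation; mean exit time.

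\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 53C25; Secondary 53D15, 31C12.

\tableofcontents

\section{Introduction}
Oubi\~na \cite{Oubina} introduced trans-Sasakian structures as a common setting for Sasakian and Kenmotsu geometry.
From dimension five on, they reduce to the $\alpha$-Sasakian, $\beta$-Kenmotsu and cosymplectic types \cite{Marrero}.
Dimension three is richer.
There they are exactly the normal almost contact metric (ACM) structures, whose Ricci tensor was computed by Olszak \cite{Olszak}; see also \cite{DeTripathi,PrachiLawnTripathi}.

The $\eta$-Einstein structures in this class were determined by Matsuno.
A compact one is $\beta$-Kenmotsu or a rescaled Sasakian structure \cite{Matsuno2025}.
Noncompact ones can be of neither kind, and \cite[Theorem~3.15]{Matsuno2026} lists all the simply connected examples of this sort with complete characteristic vector field.
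The list has since been applied to Rarita--Schwinger fields \cite{MatsunoRS}.

The proof in \cite{Matsuno2026}, which is the only one we know of, has two demanding parts.
The first shows that $K=\Ric(\xi,\xi)$ is constant.
It uses the second Bianchi identity, a computation showing that the twist is harmonic, and Aronszajn's unique continuation theorem.
The second shows that the orbits of $\xi$ form a trivial bundle over an open surface.
For $K>0$, one takes the closure of the flow in the isometry group of an averaged metric and rules out a compact closure by Haar integration and the vanishing of $H^3$.
Separate arguments then show that the base is noncompact, and a global $\bar\partial$-problem gives the fiber coordinate.

In this paper, we replace both parts by short arguments and obtain a self-contained proof of the full classification.

\subsection{Summary of the results}
\label{subsec:summary}
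An ACM structure $(\varphi,\xi,\eta,g)$ is \textbf{trans-Sasakian} of type $(\alpha,\beta)$, where $\alpha$ and $\beta$ are smooth functions, if
\begin{equation}
(\nabla_X\varphi)Y
=\alpha\{g(X,Y)\xi-\eta(Y)X\}+\beta\{g(\varphi X,Y)\xi-\eta(Y)\varphi X\}.
\label{eq:trans-sasakian}
\end{equation}
It is \textbf{proper} if $\alpha\beta\not\equiv0$, and \textbf{$\eta$-Einstein} if $\Ric$ is a combination of $g$ and $\eta\otimes\eta$ with smooth coefficients.
Reversing the signs of $\xi$ and $\eta$ reverses those of $\alpha$ and $\beta$.

We recall the model spaces of \cite{Matsuno2026}.
Let $\D$ be the unit disk with coordinate $z=x+\ii y$, and write $\Delta_0=\partial_x^2+\partial_y^2$ and $*_0\dd u=u_x\dd y-u_y\dd x$.
For a real constant $K$, we use throughout the abbreviations
\[
 \lambda=\sqrt{2|K|},\qquad a=\lambda/2=\sqrt{|K|/2}.
\]
Each model is $\D_z\times\R_w$ with $\xi=\partial_w$ and $g=A|\dd z|^2+\eta^2$, and $\varphi$ is the lift of the complex structure of $\D$ to $\ker\eta$, extended by $\varphi\xi=0$.
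The form $\eta$ and the function $A$ depend on \textbf{admissible data}, as follows.

For $K=0$, the datum is a smooth function $U$ on $\D$ with $U>0$ and $\Delta_0U<0$.
The model $\mathcal M_0(U)$ has
\begin{equation}
 \eta=\dd w+*_0\dd U,\qquad A=-\frac{\Delta_0U}{2U}(w^2+U^2).
 \label{eq:model-zero}
\end{equation}
For $K<0$, the datum is a smooth function $U\not\equiv0$ on $\D$ with $|U|<\pi/\lambda$ and $\Delta_0U=\lambda H_U\sin(\lambda U)$ for some smooth function $H_U>0$.
The model $\mathcal M_K(U)$ has
\begin{equation}
 \eta=\dd w-*_0\dd U,\qquad A=H_UD,\qquad D:=\cosh(\lambda w)+\cos(\lambda U).
 \label{eq:model-negative}
\end{equation}
For $K>0$, the data are a smooth real function $v$ and a holomorphic function $s\not\equiv0$ on $\D$ with $\Delta_0v>0$ and $e^v|s|<1$.
The model $\mathcal M_K(v,s)$ has
\begin{equation}
 \eta=\dd w-\frac1\lambda *_0\dd v,\qquad
 A=\frac{\Delta_0v}{2K}\,\frac{|1-q|^2}{1-|q|^2},\qquad
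 q:=e^{v-\ii\lambda w}\,\overline s.
 \label{eq:model-positive}
\end{equation}

We prove that, up to the sign of $\xi$, these are exactly the connected, simply connected, three-dimensional proper trans-Sasakian $\eta$-Einstein manifolds with complete $\xi$ (Theorem~\ref{thm:main}).
We do not assume noncompactness, and for $K>0$ we obtain data with $v<0$ and $|s|\leq1$.

The proof looks for a CR function $W=w+\ii u$ with $\xi W=1$, which we call a complex time.
Its real part trivializes the flow, and its imaginary part is a potential for $\eta$ (Lemma~\ref{lem:normal-form}).
Two arguments are responsible for the simplification.
\begin{enumerate}
\item The function $K$ is real and CR, so it is constant along horizontal curves.
Any path can be made horizontal by sliding it along the flow, and it follows that $K$ is constant (Proposition~\ref{prop:rank}).
\item For $K>0$, the Riccati equation gives a candidate for $u$ that may be infinite along some orbits.
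Elsewhere it is a positive solution of $\hat\Delta u=-1$, for a flow-invariant metric $\hat g$.
It therefore serves as a barrier, and the equation has a least positive solution.
This solution is smooth, and it is flow-invariant because it is canonical.
It yields $W$ at once (Proposition~\ref{prop:time}).
\end{enumerate}

The other ingredients come from earlier work, and we reprove them in the form we need.
The local identities of Section~\ref{subsec:structure} go back to \cite{Olszak}, and their complex form is in \cite{Matsuno2025}.
The metric $\hat g$ is, up to a constant horizontal factor, Olszak's Sasakian metric \cite{Olszak}.
From \cite{Matsuno2026} we take the winding number argument, the substitutions that integrate the Riccati equation, and the use of Liouville's theorem to identify the base.
The least positive solution of $\Delta u=-1$ is the global mean exit time of Brownian motion, and its construction by exhaustion is classical; see \cite{BessaPigolaSetti,AlvarezCandel}.

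\section{Preliminaries}
\label{sec:preliminaries}
Manifolds are smooth and without boundary.
We quote only the following textbook facts.
\begin{enumerate}[label=(\Alph*)]
\item An almost complex structure on a surface has local holomorphic coordinates \cite{Chern}.
The equation $\partial_{\bar z}G=b$ has local smooth solutions for smooth $b$ \cite{Forster}.
\item A simply connected Riemann surface is biholomorphic to $\D$, $\C$ or the sphere \cite{Forster}.
A subharmonic function on $\C$ that is bounded above is constant \cite{ArmitageGardiner}.
\item On a relatively compact domain with nonempty smooth boundary in a Riemannian manifold, $\Delta u=-1$ has a smooth solution with zero boundary values, and harmonic functions obey the maximum principle.
An increasing sequence of harmonic functions on a domain that is bounded at one point converges to a harmonic function (Harnack's theorem).
See \cite{GilbargTrudinger}.
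\end{enumerate}

\subsection{Structure equations}
\label{subsec:structure}
Let $(M^3,\varphi,\xi,\eta,g)$ be an ACM manifold.
Thus $\xi$ is a unit vector field, $\eta=g(\xi,\cdot)$, $\varphi\xi=0$, and $\varphi$ is an orthogonal complex structure on the horizontal bundle $\Hor=\ker\eta$.
We regard $\Hor$ as a complex line bundle with $\ii X=\varphi X$, and we put $h=g-\eta^2$.
A smooth complex function $F$ is \textbf{CR} if $(\varphi X)F=\ii\,XF$ for all $X\in\Hor$.
Holomorphic functions of CR functions are again CR.

For a trans-Sasakian structure we set
\[
 \zeta:=\beta-\ii\alpha,\qquad K:=\Ric(\xi,\xi).
\]
In the notation of \cite{Matsuno2026}, $\alpha=\omega$, $\beta=\Theta$ and $\zeta=\bar\rho$.

\begin{lemma}
\label{lem:first-order}
A three-dimensional ACM structure is trans-Sasakian of type $(\alpha,\beta)$ if and only if
\begin{equation}
 \Lie_\xi g=2\beta h,\qquad \dd\eta=-2\alpha\,h(\varphi\,\cdot,\cdot).
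 \label{eq:first-order}
\end{equation}
In that case $\nabla_\xi\xi=0$, $\nabla_X\xi=\zeta X$ for $X\in\Hor$, and the flow of $\xi$ preserves $\eta$ and $\varphi$.
\end{lemma}

\begin{proof}
Orient $M$ so that $\varphi Y=\xi\times Y$.
The cross product is parallel, so $(\nabla_X\varphi)Y=\nabla_X\xi\times Y$.
The right-hand side of \eqref{eq:trans-sasakian} equals $NX\times Y$, where
\[
 N=\beta(I-\eta\otimes\xi)-\alpha\varphi.
\]
Hence \eqref{eq:trans-sasakian} says that $\nabla\xi=N$.
The symmetric and skew parts of this identity are the two equations \eqref{eq:first-order}.
They give $\Lie_\xi\eta=\iota_\xi\dd\eta=0$ and $\Lie_\xi h=2\beta h$.
So the flow preserves $\Hor$ with its conformal structure and orientation, and therefore preserves $\varphi$.
\end{proof}

\begin{lemma}
\label{lem:curvature}
Every three-dimensional trans-Sasakian manifold satisfies
\begin{equation}
 \xi\zeta=-\zeta^2-\frac K2,\qquad\text{and in particular}\qquad \xi\alpha=-2\alpha\beta.
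 \label{eq:riccati}
\end{equation}
It is $\eta$-Einstein if and only if $\zeta$ is CR.
\end{lemma}

\begin{proof}
We use $R(Y,X)\xi=(\nabla_YN)X-(\nabla_XN)Y$.
Let $X\in\Hor$ be a unit vector.
Since $N\xi=0$ and $\xi,\eta,\varphi$ are parallel along $\xi$,
\[
 R(X,\xi)\xi=-(N^2+\nabla_\xi N)X=-(\zeta^2+\xi\zeta)X.
\]
This operator on $\Hor$ is symmetric with trace $K$, which proves \eqref{eq:riccati}.
It also shows that $\Ric(X,X)$ is $K/2$ plus the sectional curvature of $\Hor$, whatever $X$ is.
Thus the structure is $\eta$-Einstein exactly when $\Ric(\cdot,\xi)$ vanishes on $\Hor$.

For $Y\in\Hor$, the vectors $(\nabla_Y\varphi)X$ and $(\nabla_Y(\eta\otimes\xi))X$ are multiples of $\xi$.
So the horizontal part of $(\nabla_YN)X$ is $(Y\zeta)X$, and
\[
 R(\varphi X,X)\xi=\{(\varphi X)\zeta-\ii\,X\zeta\}X.
\]
The components of the left-hand side along $\varphi X$ and $X$ are $\Ric(X,\xi)$ and $-\Ric(\varphi X,\xi)$.
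The last assertion follows.
\end{proof}

\subsection{Complex time}
\begin{definition}
A \textbf{complex time} on a trans-Sasakian manifold is a CR function $W$ with $\xi W=1$.
\end{definition}

For a real function $u$, put $\dc u:=-\dd u\circ\varphi$.
A function $w+\ii u$ is CR exactly when $\dd w+\dc u$ vanishes on $\Hor$, and $\dc u(\xi)=0$.
Therefore
\begin{equation}
 w+\ii u\text{ is a complex time}
 \quad\Longleftrightarrow\quad
 \xi u=0\ \text{ and }\ \eta=\dd w+\dc u.
 \label{eq:time}
\end{equation}

\begin{lemma}
\label{lem:normal-form}
Let $B$ be a Riemann surface with local holomorphic coordinate $z$, and let $u\in C^\infty(B,\R)$.
On $B\times\R_w$, consider an ACM structure of the form
\begin{equation}
 \xi=\partial_w,\qquad \eta=\dd w+*_0\dd u,\qquad g=A(z,w)|\dd z|^2+\eta^2,
 \label{eq:normal-form}
\end{equation}
where $A>0$ and $\varphi$ lifts the complex structure of $B$.
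It is trans-Sasakian, with
\begin{equation}
 \alpha=-\frac{\Delta_0u}{2A},\qquad \beta=\frac{\partial_wA}{2A}.
 \label{eq:alpha-beta}
\end{equation}
The function $w+\ii u$ is a complex time, and the CR functions annihilated by $\xi$ are the holomorphic functions on $B$.

Conversely, a three-dimensional trans-Sasakian manifold with complete $\xi$ and a complex time $w+\ii u$ has the form \eqref{eq:normal-form}, with these functions $w$ and $u$.
\end{lemma}

\begin{proof}
For \eqref{eq:normal-form} we have $\Lie_\xi g=(\partial_wA/A)h$, $\dd\eta=\Delta_0u\,\dd x\wedge\dd y$ and $h(\varphi\,\cdot,\cdot)=A\,\dd x\wedge\dd y$.
Lemma~\ref{lem:first-order} gives \eqref{eq:alpha-beta}.
The projection maps each horizontal plane complex linearly onto a tangent plane of $B$.
This identifies the CR functions annihilated by $\xi$ and shows that $\dc u=*_0\dd u$, so \eqref{eq:time} applies.

Conversely, let $\Phi_t$ be the flow of $\xi$ and put $B=w^{-1}(0)$.
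Since $w\circ\Phi_t=w+t$, the map $(p,t)\mapsto\Phi_t(p)$ is a diffeomorphism from $B\times\R$ onto $M$.
Both $u$ and $\varphi$ are flow-invariant and descend to $B$, which becomes a Riemann surface by (A).
The tensor $h$ annihilates $\xi$ and is Hermitian on $\Hor$, so $h=A|\dd z|^2$.
The formula for $\eta$ is \eqref{eq:time}.
\end{proof}

\section{\texorpdfstring{$\eta$}{eta}-Einstein metrics on universal covers}
\label{sec:classification}
We first find the real values that $\zeta$ can take, then construct a complex time, and finally read off the metric.

\subsection{Rank of structures}
The structure has rank three where $\alpha\neq0$, and rank one where $\zeta$ is real.
The following statement is contained in \cite[Section~3.1]{Matsuno2026}.

\begin{proposition}
\label{prop:rank}
Let $M^3$ be a connected trans-Sasakian $\eta$-Einstein manifold with complete $\xi$ and $\alpha\not\equiv0$.
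Then $K$ is constant.
If $K\geq0$, then $\zeta$ takes no real value.
If $K<0$, then its real values lie in $(-a,a)$.
\end{proposition}

\begin{proof}
The flow $\Phi_t$ preserves $\Hor$ and $\varphi$, so $\xi$ maps CR functions to CR functions.
Hence $K=-2(\xi\zeta+\zeta^2)$ is CR.
Being real, it satisfies $\dd K=(\xi K)\eta$.
Differentiating this and restricting to $\Hor$, we find $\alpha\,\xi K=0$.
Choose $p$ with $\alpha(p)\ne0$.
By \eqref{eq:riccati}, $\alpha$ has no zero on the orbit of $p$, so $K$ is constant on that orbit.
If $\gamma:[0,1]\to M$ is a smooth path from an arbitrary point to $p$, then
\[
 t\longmapsto\Phi_{-\tau(t)}(\gamma(t)),\qquad \tau(t)=\int_0^t\eta(\dot\gamma),
\]
is a horizontal path from the same point to the orbit of $p$.
As $\dd K$ vanishes on $\Hor$, we conclude that $K\equiv K(p)$.

Along each orbit, $\zeta$ solves the ordinary differential equation \eqref{eq:riccati} for all time.
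A solution with a real initial value stays real.
It blows up in finite positive or negative time, unless $K\leq0$ and the initial value lies in $[-a,a]$.
It remains to exclude the values $c=\pm a$ when $K\leq0$.

The CR function $F=\zeta-c$ satisfies $\xi F=-(\zeta+c)F$.
By the previous paragraph, it omits one of the rays $(0,\infty)$ and $(-\infty,0)$.
Suppose that $F(p)=0$.
Take a small disk $\Sigma\ni p$ transverse to $\xi$, with the complex structure given by projecting $T\Sigma$ to $\Hor$ along $\xi$.
The form $\dd F-(\xi F)\eta$ annihilates $\xi$ and is complex linear on $\Hor$, so its restriction to $\Sigma$ has type $(1,0)$.
In a holomorphic coordinate on $\Sigma$, this reads
\[
 \partial_{\bar z}F=bF,\qquad b=-(\zeta+c)\,\eta(\partial_{\bar z}).
\]
Solve $\partial_{\bar z}G=b$ near $p$.
Then $e^{-G}F$ is holomorphic; this is the smooth case of the similarity principle \cite{Vekua}.
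If its zero at $p$ were isolated, $F$ would have positive winding number on a small circle around $p$ and would meet every ray.
So $F$ vanishes near $p$ in $\Sigma$, and then near $p$ in $M$ by the equation for $\xi F$.
The zero set of $F$ is thus open and closed.
This forces $\zeta\equiv c$, contrary to $\alpha\not\equiv0$.
\end{proof}

In particular, for $K\geq0$ we can arrange that $\alpha>0$ by the choice of the sign of $\xi$.

\subsection{Existence of a complex time}
On a connected Riemannian manifold, call a continuous function $f$ with values in $(0,\infty]$ a \textbf{barrier} if $f\not\equiv\infty$, and $f$ is smooth with $\Delta f=-1$ on the open set $\{f<\infty\}$.

\begin{lemma}
\label{lem:barrier}
Suppose that a connected Riemannian manifold has a barrier.
Then it is noncompact and has a least barrier $u$.
The function $u$ is finite everywhere and invariant under every isometry.
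\end{lemma}

\begin{proof}
A function with negative Laplacian has no local minimum, so the manifold is noncompact.
Exhaust it by domains $\Omega_1\Subset\Omega_2\Subset\cdots$ with smooth boundary, where $\Omega_1$ contains a point at which the given barrier is finite.
Solve $\Delta u_j=-1$ in $\Omega_j$ with $u_j=0$ on $\partial\Omega_j$.
The maximum principle gives $0<u_j\leq u_{j+1}$ in $\Omega_j$.

Let $f$ be any barrier, and let $t>1$.
The function $tf-u_j$ attains its minimum on $\overline{\Omega_j}$.
A negative minimum would be attained at an interior point where $f$ is finite, which is impossible because the Laplacian there is $1-t<0$.
Letting $t\to1$, we get $u_j\leq f$.

Apply Harnack's theorem to the sequence $(u_j-u_k)_{j\geq k}$ on each $\Omega_k$.
It shows that $u=\lim u_j$ is finite and smooth, with $\Delta u=-1$.
Thus $u$ is a barrier lying below all barriers.
Isometries permute the barriers, so they fix the least one.
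\end{proof}

\begin{proposition}
\label{prop:time}
Let $M^3$ be a connected, simply connected, proper trans-Sasakian $\eta$-Einstein manifold with complete $\xi$, and let $\alpha>0$ if $K\geq0$.
Then $M$ has a complex time $W=w+\ii u$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $K=0$, then $\zeta=1/W$ and $u>0$.
\item If $K<0$, then $\zeta=a\tanh(aW)$ and $|u|<\pi/\lambda$.
\item If $K>0$, then $u>0$ and
\[
 \zeta=-\ii a\,\frac{1+Q}{1-Q},\qquad Q=s\,e^{\ii\lambda W},\qquad |Q|<1,
\]
where $s\not\equiv0$ is a CR function with $\xi s=0$ and $|s|\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $K\leq0$, Proposition~\ref{prop:rank} allows us to define on all of $M$
\[
 W=\frac1\zeta\quad(K=0),\qquad
 W=\frac1\lambda\Log\frac{a+\zeta}{a-\zeta}\quad(K<0),
\]
where $\Log$ is the principal branch on $\C\setminus(-\infty,0]$.
These functions are CR, and \eqref{eq:riccati} gives $\xi W=1$.
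This proves (i) and (ii).

Let $K>0$.
By \eqref{eq:first-order} and \eqref{eq:riccati}, the flow of $\xi$ acts by isometries of the Riemannian metric
\[
 \hat g:=2\alpha h+\eta^2.
\]
Orient $\hat g$ by its volume form $-\dd\eta\wedge\eta$, and denote its Laplacian by $\hat\Delta$.
If $\psi$ is a real function on an open set with $\xi\psi=0$, then $\hat*\dd\psi=\dc\psi\wedge\eta$.
The three-form $\dc\psi\wedge\dd\eta$ is annihilated by $\iota_\xi$ and so vanishes.
Hence
\[
 -(\hat\Delta\psi)\,\dd\eta\wedge\eta=\dd\,\hat*\dd\psi=\dd\dc\psi\wedge\eta .
\]
Since $\iota_\xi\dd\dc\psi=\Lie_\xi\dc\psi=0$, contraction with $\xi$ gives
\begin{equation}
 \dd(\eta-\dc\psi)=(1+\hat\Delta\psi)\,\dd\eta.
 \label{eq:poisson}
\end{equation}

Now put
\[
 Q:=\frac{\zeta+\ii a}{\zeta-\ii a},\qquad f:=-\frac1\lambda\log|Q|.
\]
The function $Q$ is CR, and \eqref{eq:riccati} gives $\xi Q=\ii\lambda Q$.
We have $|Q|<1$ because $\alpha>0$, and $Q\not\equiv0$ because $\beta\not\equiv0$.
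Where $Q\neq0$, each local branch of $(\ii\lambda)^{-1}\log Q$ is a complex time with imaginary part $f$.
By \eqref{eq:time} and \eqref{eq:poisson}, $\hat\Delta f=-1$ there.
So $f$ is a barrier on $(M,\hat g)$.

Let $u$ be the least barrier.
By Lemma~\ref{lem:barrier}, it is smooth on all of $M$, $0<u\leq f$, and $\xi u=0$.
The form $\eta-\dc u$ is closed by \eqref{eq:poisson}, so it equals $\dd w$ for a function $w$ on the simply connected manifold $M$.
By \eqref{eq:time}, $W=w+\ii u$ is a complex time.
Finally, $s:=Qe^{-\ii\lambda W}$ is CR, with $\xi s=0$ and $|s|=e^{\lambda(u-f)}\leq1$.
\end{proof}

\subsection{Proper case}
We can now prove \cite[Theorem~3.15]{Matsuno2026}, with the two additions announced in Section~\ref{subsec:summary}.

\begin{screen}
\begin{theorem}
\label{thm:main}
Let $(M^3,\varphi,\xi,\eta,g)$ be connected, simply connected, proper trans-Sasakian and $\eta$-Einstein, and assume that $\xi$ is complete.
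Then $K=\Ric(\xi,\xi)$ is constant.
For $K\geq0$, the function $\alpha$ has no zero, and we choose the sign of $(\xi,\eta)$ to make it positive.
There are admissible data for which $M$ is isomorphic to $\mathcal M_K(U)$ if $K\leq0$, and to $\mathcal M_K(v,s)$ if $K>0$; in the latter case one can take $v<0$ and $|s|\leq1$.
In particular, $M$ is diffeomorphic to $\D\times\R\cong\R^3$.

Conversely, all admissible data give a proper trans-Sasakian $\eta$-Einstein model with $\Ric(\xi,\xi)=K$.
\end{theorem}
\end{screen}

\begin{proof}
The assertions about $K$ and $\alpha$ follow from Proposition~\ref{prop:rank}.
By Proposition~\ref{prop:time} and Lemma~\ref{lem:normal-form}, the structure has the form \eqref{eq:normal-form} over a simply connected Riemann surface $B$.
Define $U$ or $v$ by the second column of the table below.
For $K>0$, the function $s$ is holomorphic on $B$, and $\overline Q=e^{v-\ii\lambda w}\overline s=q$.
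With $D$ as in \eqref{eq:model-negative}, the formulas for $\zeta=\beta-\ii\alpha$ in Proposition~\ref{prop:time} give the last two columns.
\begin{equation}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
 & u & \zeta & \alpha & \beta\\
\midrule
K=0 & U & \dfrac1W & \dfrac{U}{w^2+U^2} & \dfrac{w}{w^2+U^2}\\[3ex]
K<0 & -U & a\tanh(aW) & \dfrac{a\sin(\lambda U)}{D} & \dfrac{a\sinh(\lambda w)}{D}\\[3ex]
K>0 & -\dfrac v\lambda & -\ii a\,\dfrac{1+\overline q}{1-\overline q} & a\,\dfrac{1-|q|^2}{|1-q|^2} & -\dfrac{\lambda\Im q}{|1-q|^2}\\[2ex]
\bottomrule
\end{array}
\label{eq:table}
\end{equation}

We first identify $B$, using $\Delta_0u=-2\alpha A$.
If $K\geq0$, then $-u$ is negative and strictly subharmonic.
If $K<0$, then $\Delta_0U=2\alpha A$ has the sign of $U$, so $U^2$ is a bounded subharmonic function.
It is not constant, since otherwise $U$ would be constant and $\alpha\equiv0$.
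In each case $B$ carries a nonconstant subharmonic function that is bounded above.
By (B), this excludes the plane and the sphere, so $B=\D$.
The form $\eta$ is now that of the model, and $A$ is determined by \eqref{eq:alpha-beta}.

\medskip
\noindent\textbf{(i) $K=0$.}
We have $U>0$ and $\Delta_0U=-2\alpha A<0$.
The equation $A=-\Delta_0U/(2\alpha)$ is \eqref{eq:model-zero}.

\medskip
\noindent\textbf{(ii) $K<0$.}
We have $\partial_w\log A=2\beta=\partial_w\log D$, so $A=H_UD$ for a smooth positive function $H_U$ on $\D$.
Then $\Delta_0U=2\alpha A=\lambda H_U\sin(\lambda U)$.
Also $|U|<\pi/\lambda$, and $U\not\equiv0$ as we have just seen.
This is \eqref{eq:model-negative}.

\medskip
\noindent\textbf{(iii) $K>0$.}
We have $\Delta_0v=2\lambda\alpha A>0$, $e^v|s|=|Q|<1$ and $s\not\equiv0$.
Since $2\lambda a=2K$, the equation $A=\Delta_0v/(2\lambda\alpha)$ is \eqref{eq:model-positive}.
Proposition~\ref{prop:time} also gives $v<0$ and $|s|\leq1$.

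\medskip
\noindent\textbf{Converse.}
For admissible data, $A$ is smooth and positive, and the model has the form \eqref{eq:normal-form} with $u$ as in \eqref{eq:table}.
So it is trans-Sasakian, and $W=w+\ii u$ is a complex time.
Substituting $A$ into \eqref{eq:alpha-beta} gives the last two columns of \eqref{eq:table}; for $K>0$, use $\partial_w|q|=0$ and $\partial_wq=-\ii\lambda q$.
Hence $\zeta$ is given by the middle column.
It is a holomorphic function of $W$, or of the CR function $\overline q=s\,e^{\ii\lambda W}$, so it is CR.
Differentiating it with respect to $w$ gives $\xi\zeta=-\zeta^2-K/2$.
By Lemma~\ref{lem:curvature}, the model is $\eta$-Einstein with $\Ric(\xi,\xi)=K$.
Finally, $\alpha\beta\neq0$ wherever $wU\neq0$ if $K\leq0$, and wherever $\Im q\neq0$ if $K>0$.
Such points exist because $U\not\equiv0$ and $s\not\equiv0$, respectively.
So the model is proper.
\end{proof}

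The description of the general case in \cite[Theorem~4.1]{Matsuno2026} follows, together with the absence of compact proper examples proved in \cite{Matsuno2025}.

\begin{corollary}
\label{cor:quotient}
Let $M^3$ be a connected proper trans-Sasakian $\eta$-Einstein manifold with complete $\xi$.
Up to the sign of $(\xi,\eta)$, it is the quotient of a model by a group of automorphisms of the ACM structure acting freely and properly discontinuously.
Moreover, $M$ is noncompact.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:main} applied to the universal cover.
For the second, note that the proof of Proposition~\ref{prop:time} uses simple connectedness only to integrate $\eta-\dc u$ when $K>0$.
Thus $M$ itself carries a function $w$ with $\xi w=1$ if $K\leq0$, and a barrier if $K>0$.
Neither can exist on a compact manifold.
\end{proof}

\section{Conclusions and discussions}
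We have derived the classification from the existence of a complex time.
For $K\leq0$ this function comes from integrating the Riccati equation.
For $K>0$ the same integration breaks down along the zeros of $Q$, and passing to the least barrier removes the singularities.
The product structure, the potential $v$ and the holomorphic function $s$ then appear together, and one application of Liouville's theorem identifies the base.

The barrier is available because the structure is proper.
Our argument therefore does not recover \cite[Lemma~3.12]{Matsuno2026}, a statement about general nowhere-vanishing complete Killing fields that the classification turns out not to need.
The further results of \cite{Matsuno2026} on automorphism groups, geodesic completeness and Palais-nonregular quotients are not reproved here.

\end{document}
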